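\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}

\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\Mf}{\mathcal{M}_{\mathrm{fin}}}
\newcommand{\Val}{\mathsf{Val}}
\newcommand{\St}{\mathsf{St}}
\newcommand{\Pex}{P^{\mathsf{ex}}}
\newcommand{\sh}{\mathsf{s}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Least Execution Time of Arbitrary $\lambda$-Terms\\ via Arbitrary Relational Graph Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Carvalho computed the number of steps of Krivine's machine on an application $(v)u$ from the relational denotations of $v$ and $u$, provided that both terms are normal and that the model is freely generated by infinitely many atoms. We remove these hypotheses. In every relational graph model, extensional or not, and for all closed terms $v$ and $u$, a formula of the same shape gives exactly the least execution time of $(v')u'$ over all terms $v'$, $u'$ with the same denotations as $v$, $u$. For normal terms this is the execution time of $(v)u$ itself as soon as the model has one atom, a condition which is also necessary.
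\end{abstract}

\section{Introduction}

The purpose of this paper is to read the best possible execution time of an application off the denotations of its two parts, whatever these parts are.

Time is counted in steps of Krivine's machine \cite{Kri}. We write $l_h(t)$ for the time needed to reach the principal head normal form of $t$, and $l_\beta(t)$ for the time needed to reach its normal form. Denotations are taken in a \emph{relational graph model} \cite{MR,BMR}, that is, a non-empty set $D$ with an injection $(a,\alpha)\mapsto(a\to\alpha)$ from $\Mf(D)\times D$ to $D$. The elements outside the image are the \emph{atoms}. A closed term denotes a subset of $D$, the set of its non-idempotent intersection types.

The main theorem of de Carvalho \cite[\S6.5]{dC} states that
\[
l_h((v)u)=\inf\{|a\to\alpha|+|a'|+1 \;/\; a\to\alpha\in\sem v,\ a'\in\Mf(\sem u),\ a \text{ and } a' \text{ unifiable}\},
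\]
with a similar formula for $l_\beta$. It assumes that $D$ is freely generated by its atoms, that there are infinitely many of them, and that $v$ and $u$ are normal. An example in \cite{dC} shows that the formula fails with finitely many atoms. The theorem was adapted to proof nets in \cite{dCPT}. Accattoli \cite{Acc} reworked it for $\beta$-steps and showed that weaker bounds survive without infinitely many atoms. His exact bounds keep all three hypotheses, and he leaves open the treatment of terms without normal form, such as fixed point combinators, even for head reduction. So two questions remain:
\begin{itemize}
\item[1)] Which execution time do the denotations of arbitrary terms describe?
\item[2)] How can it be computed in a model with few atoms, or none?
\end{itemize}

We answer both. To the denotation $X$ of a closed term we attach a set $\St(X)$ of \emph{stable patterns}. These are type expressions with indeterminates, and their definition mentions only $X$ and the model. Let $T_h(X,Y)$ be the right-hand side above with $\St(X)$ and $\St(Y)$ in place of $\sem v$ and $\sem u$. Theorem~\ref{thm:main} states that, in every model and for all closed $v$ and $u$,
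\[
T_h(\sem v,\sem u)=\min\{l_h((v')u') \;/\; \sem{v'}=\sem v,\ \sem{u'}=\sem u\},
\]
and likewise for $l_\beta$. Hence no lower bound on execution time that depends only on the two denotations can be better. If the model has an atom, the minimum is reached on $\beta$-reducts of $v$ and $u$. For normal terms it is then $l_h((v)u)$, so that a single atom is enough for an exact formula. Without atoms, the fastest representatives need not be $\beta$-convertible to $v$ and $u$, and they depend on the model.

It was known that the free model on one atom equates exactly the terms with the same B\"ohm tree \cite{BMR}, and that its preorder can be described by counting interactions with contexts \cite{LMMV}. The first fact implies that denotations in that model determine normal terms, but neither fact gives a formula for the time. We use the results of \cite{dC} on sizes of derivations, and our Lemmas~\ref{lem:ground} and~\ref{lem:size} adapt its use of the ground deductions of \cite{CDV}, called dry derivations in \cite{Acc}. Two older ideas enter Section~\ref{sec:qual}. A type in which no atom occurs more than twice dictates the shape of its inhabitant, as in the coherence theorem \cite{BS,Hir}. Well-chosen points of a denotation reveal syntax, as in injectivity proofs for proof nets \cite{TdF}. The new ingredients are an inversion property valid in all models (Proposition~\ref{prop:inv}) and the notion of stability.

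Sections~\ref{sec:machine}, \ref{sec:models} and~\ref{sec:types} introduce the machine, the models and the type system. Section~\ref{sec:qual} identifies the stable patterns of a denotation, and Section~\ref{sec:quant} derives the execution time from them.

\paragraph{Notations.}
As in \cite{dC}, $(v)u_1\ldots u_k$ is $v$ applied successively to $u_1,\ldots,u_k$. Terms are taken up to renaming of bound variables, ``normal'' means $\beta$-normal, $I=\lambda x.x$ and $\Omega=(\lambda x.(x)x)\lambda x.(x)x$. See \cite{Bar} for head reduction and B\"ohm trees. The set of finite multisets over $A$ is $\Mf(A)$. Multisets are written with square brackets and added with $+$, and sums indexed by a multiset respect multiplicities. Infima and minima are taken in $\mathbb N\cup\{\infty\}$.

\section{Krivine's machine}\label{sec:machine}

We recall the two machines of \cite[\S2]{dC}. A closure is a pair $(t,E)$, where $E$ maps finitely many variables to closures. A state is a closure followed by a stack $S$ of closures. With bound variables renamed so as to avoid clashes, both machines perform the steps
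\begin{gather*}
((v)u,E).S\succ(v,E).(u,E).S,\qquad (\lambda x.t,E).c.S\succ(t,E\cup\{x\mapsto c\}).S,\\
(x,E).S\succ E(x).S\quad\text{if }x\in\mathrm{dom}(E).
\end{gather*}
On $(\lambda x.t,E)$ with an empty stack, they spend one step to output $\lambda x$ and continue with $(t,E)$. On $(x,E).c_1\ldots c_k$ with $x\notin\mathrm{dom}(E)$, they spend one step to output $x$. The first machine then halts, while the second one runs each $c_i$ on an empty stack. The numbers of steps of the two machines, started on $(t,\emptyset)$, are $l_h(t)$ and $l_\beta(t)$. Outside the examples, we use them only through Theorem~\ref{thm:dC}.

\section{Relational graph models}\label{sec:models}

From now on, \emph{model} means relational graph model, and $D$ is an arbitrary model. These are all the structures in which \cite[\S3.3]{dC} interprets terms. A model without atoms is \emph{extensional}. Arrows associate to the right, and $\vec a\to\alpha$ abbreviates $a_1\to\cdots\to a_n\to\alpha$.

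\begin{definition}
Let $P$ be the model freely generated by a countably infinite set of atoms $\gamma,\delta,\ldots$. We call these atoms \emph{indeterminates} and the elements of $P$ \emph{patterns}. A pattern is uniquely of the form $a_1\to\cdots\to a_n\to\gamma$; its \emph{arity} is $n$ and its \emph{tail} is $\gamma$. A \emph{valuation} is a map $\rho$ from indeterminates to $D$, extended to $P$ by $\rho([p_1,\ldots,p_n]\to p)=[\rho p_1,\ldots,\rho p_n]\to\rho p$. A \emph{substitution} is a valuation into $P$.
\end{definition}

\begin{lemma}\label{lem:sep}
If $\rho p=\rho p'$ for all valuations $\rho$ into $D$, then $p=p'$.
\end{lemma}

\begin{proof}
Let $M$ bound the cardinalities of the multisets in $p$ and $p'$, and let $d\in D$. Send the $r$-th indeterminate ($r\ge1$) to $[d,\ldots,d]\to d$, with $M+r$ copies of $d$. This valuation is injective on the patterns whose multisets have at most $M$ elements, by induction: an indeterminate is recognized from the first multiset of its image, and $\to$ is injective.
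\end{proof}

\section{Non-idempotent intersection types}\label{sec:types}

\subsection{System $R$ over a model}

A \emph{context} $\Gamma$ maps variables to $\Mf(D)$, almost all of them to $[]$. It \emph{declares} $x$ if $\Gamma(x)\neq[]$, and its \emph{entries} are the elements of the multisets $\Gamma(x)$. Contexts are added pointwise. The rules are
\[
\frac{}{x:[\alpha]\vdash x:\alpha}\qquad
\frac{\Gamma,x:a\vdash t:\alpha}{\Gamma\vdash\lambda x.t:a\to\alpha}\qquad
\frac{\Gamma_0\vdash v:[\alpha_1,\ldots,\alpha_n]\to\alpha\qquad(\Gamma_i\vdash u:\alpha_i)_{1\le i\le n}}{\Gamma_0+\cdots+\Gamma_n\vdash(v)u:\alpha}\ .
\]
A \emph{typing} is a pair $(\Gamma;\alpha)$, and $\sem t_D$ is the set of typings derivable for $t$. For closed $t$ it is identified with a subset of $D$. We write $t\equiv_D t'$ when $\sem t_D=\sem{t'}_D$.

For $\eps\in\{0,1\}$, the size $|\Pi|_\eps$ of a derivation is its number of abstraction and application rules, plus $\eps$ times its number of axioms. We drop the index when $\eps=1$. Inequalities involving $\eps$ are asserted for both values at once; the value $0$ is needed only in Subsection~\ref{sub:beta}. Valuations send derivations in $P$ to derivations in $D$ of the same size.

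The following standard facts hold in every model \cite{BMR}.
\begin{itemize}
\item[(F1)] A typing of $t$ declares only free variables of $t$. The set $\sem t_D$ is invariant under $\beta$-conversion and is monotone in the denotations of subterms.
\item[(F2)] If $x$ is neither free in $t$ nor declared by $\Gamma$, then $(\Gamma;a\to\alpha)\in\sem t_D$ if and only if $(\Gamma+x:a;\alpha)\in\sem{(t)x}_D$.
\item[(F3)] If $\Pi$ derives a typing of $t$, then $t$ has a principal head normal form, for which the same typing has a derivation $\Pi'$ with $|\Pi'|_\eps\le|\Pi|_\eps$. In particular $\sem\Omega_D=\emptyset$.
\item[(F4)] The typings of $\lambda z_1\ldots z_e.(y)s_1\ldots s_m$ are the pairs $(\Gamma;c_1\to\cdots\to c_e\to\omega)$, with $\Gamma$ declaring no $z_j$, such that
\[
\Gamma+\vec z:\vec c\;=\;y:[f_1\to\cdots\to f_m\to\omega]+\sum_{i=1}^m\sum_{\varphi\in f_i}\Gamma_\varphi
\]
for some multisets $f_i$ and \emph{premises} $(\Gamma_\varphi;\varphi)\in\sem{s_i}_D$. A derivation consists of derivations of the premises, one axiom and $e+m$ other rules. The displayed type of $y$ is the \emph{head entry}.
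\end{itemize}
Facts (F2) and (F4) are read off the rules. For (F3), contracting the head redex deletes an application rule, an abstraction rule and the axioms for the bound variable, and it duplicates nothing.

\subsection{Linear typings}

Let $J=(\Theta;p)$ be a typing over $P$. Its \emph{components} are certain occurrences of patterns, each with a polarity. The pattern $p$ is a positive component and the entries of $\Theta$ are negative components. If $\vec a\to\gamma$ is a component, the elements of the $a_i$ are components of the opposite polarity. Each occurrence of an indeterminate is the tail of exactly one component, whose polarity it inherits.

\begin{definition}
The typing $J$ is \emph{linear} if no indeterminate occurs in it more than twice. Its size $|J|_\eps$ is its number of arrows plus $\eps$ times its number of positive occurrences of indeterminates. A pattern is treated as a typing with empty context, and the size of a multiset of patterns is the sum of the sizes of its elements.
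\end{definition}

On patterns, $|p|=|p|_1$ is the size used in \cite{dC}.

\begin{lemma}\label{lem:ground}
Let $\Pi$ derive $(\Gamma;\alpha)\in\sem t_D$. There are a linear $J\in\sem t_P$ and a valuation $\rho$ such that $\rho J=(\Gamma;\alpha)$ and $|J|_\eps\le|\Pi|_\eps$.
\end{lemma}

\begin{proof}
By induction on $|\Pi|$. By (F3) and (F1), we may suppose that $t$ is a head normal form, typed as in (F4). Apply the induction hypothesis to the premises, with pairwise disjoint sets of indeterminates. Let $b_i$ collect the patterns obtained for $s_i$. Take a new $\gamma$, set $\rho\gamma=\omega$, and use the head entry $b_1\to\cdots\to b_m\to\gamma$. By (F4) this gives a linear $J\in\sem t_P$ with $\rho J=(\Gamma;\alpha)$. Its size exceeds the total size of its premises by $e+m+\eps$.
\end{proof}

\section{Qualitative results}\label{sec:qual}

The goal of this section is to recognize, from $\sem t_D$ alone, the linear typings over $P$ of the terms that have the same denotation as $t$.

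\subsection{Valid typings}

\begin{definition}
A typing $J$ over $P$ is \emph{valid} for $t$ if $\rho J\in\sem t_D$ for every valuation $\rho$. A term $w$ \emph{covers} a variable $z$ if $(z:[\alpha];\alpha)\in\sem w_D$ for every $\alpha\in D$.
\end{definition}

Every element of $\sem t_P$ is valid for $t$, and (F2) also holds for validity. Different instances of a valid typing could have unrelated derivations (Example~\ref{ex:linear}). For linear typings, however, there is a uniform decomposition.

\begin{prop}\label{prop:inv}
Let $J=(\Theta;a_1\to\cdots\to a_n\to\gamma)$ be linear and valid for $t$, and let $x_1,\ldots,x_n$ be fresh. Then $(t)x_1\ldots x_n$ has a principal head normal form
\[
\lambda z_1\ldots z_e.(y)t_1\ldots t_k\,w_1\ldots w_e
\]
with $z_1,\ldots,z_e$ fresh, and there is a decomposition
\[
\Theta+\vec x:\vec a\;=\;y:[b_1\to\cdots\to b_k\to\gamma]+\sum_{i=1}^k\sum_{q\in b_i}\Theta_q
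\]
such that
\begin{enumerate}
\item for $q\in b_i$, the \emph{premise} $(\Theta_q;q)$ is linear and valid for $t_i$;
\item each $w_j$ covers $z_j$;
\item $e=0$ if $D$ has an atom.
\end{enumerate}
\end{prop}

\begin{proof}
Write $J=(\Theta;p)$ and let $N$ be its number of components. To each positive component $q=\vec a_q\to\gamma$ attach fresh variables $\vec x_q$, one for each of its multisets. An element of the $i$-th multiset of $q$ is said to be \emph{introduced by} $q$ and to \emph{belong to} $x_{q,i}$. An element of $\Theta(x)$ belongs to $x$. Thus each negative component belongs to exactly one variable.

\medskip\noindent\emph{Tests.}
Let $B$ be the largest arity of a component, plus the largest total number of abstractions and arguments at a node of depth at most $N$ in the B\"ohm tree of $t$. Set $K=3B+1$ and fix $d\in D$. Number the indeterminates $\gamma_1,\gamma_2,\ldots$ and set
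\[
g_r=\underbrace{[]\to\cdots\to[]}_{rK}\to[d]\to d .
\]
The \emph{tests} are the valuation $\rho_0:\gamma_r\mapsto g_r$ and its modifications at a single $\gamma_r$ of one of two kinds. Either $g_r$ is replaced by an atom, or its $j$-th multiset, for some $j\le B$, is replaced by a singleton $[\alpha]$.

Define $\sh:D\to D$ by $\sh(a\to\alpha)=\alpha$, and $\sh(\alpha)=\alpha$ on atoms. Every test $\rho$ satisfies:
\begin{equation}\label{eq:sep}
\text{if $\rho\gamma$ is not an atom, $i,i'\le 2B$ and $\sh^i(\rho\delta)=\sh^{i'}(\rho\gamma)$, then $\delta=\gamma$ and $i=i'$.}
\end{equation}
Indeed, $\rho\delta$ cannot be an atom, since the right-hand side is an arrow. Applying $\sh^B$ to both sides erases any modified multiset. If $\gamma=\gamma_r$ and $\delta=\gamma_{r'}$, counting the leading empty multisets then gives $r'K-i=rK-i'$, and $|i-i'|<K$.

\medskip\noindent\emph{Step 1: the test $\rho=\rho_0$.}
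We build, from the root down, a tree of positive components, called \emph{nodes}. Each node $q$ carries a term $t_q$ and a context $\Gamma_q$ such that $(\Gamma_q;\rho q)\in\sem{t_q}_D$ and every element of $\Gamma_q(x)$ is the image of a negative component belonging to $x$. The root is $p$, with $t_p=t$ and $\Gamma_p=\rho\Theta$.

Let $q=\vec a_q\to\gamma$ be a node. By (F2) and (F3), $(t_q)\vec x_q$ has a principal head normal form $\lambda z_{q,1}\ldots z_{q,e}.(y_q)s_1\ldots s_m$, where we take new variables $\vec z_q$. By (F4), $\rho\gamma=c_{q,1}\to\cdots\to c_{q,e}\to\omega$ and
\begin{equation}\label{eq:node}
\Gamma_q+\vec x_q:\rho\vec a_q+\vec z_q:\vec c_q\;=\;y_q:[f_1\to\cdots\to f_m\to\omega]+\sum_{i=1}^m\sum_{\varphi\in f_i}\Gamma_\varphi ,
\end{equation}
with $(\Gamma_\varphi;\varphi)\in\sem{s_i}_D$. The term $t_q$ will be either a variable or, up to renaming, a term whose B\"ohm tree is a subtree of that of $t$ at the depth of $q$. This depth is less than $N$, as we check below, so $e,m\le B$.

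In particular the $c_{q,j}$ are empty. The head entry is therefore $\rho\nu$ for a negative component $\nu=b_1\to\cdots\to b_k\to\delta$ belonging to $y_q$. We get
\[
\sh^m(\rho\delta)=\sh^{k+m}(\rho\nu)=\sh^k(\omega)=\sh^{k+e}(\rho\gamma),
\]
so $\delta=\gamma$ and $m=k+e$ by \eqref{eq:sep}. By linearity, $\nu$ is the only negative component with tail $\gamma$; call it $\nu_q$. Injectivity of $\to$ gives $f_i=\rho b_i$ for $i\le k$, and $f_{k+j}=c_{q,j}$. The children of $q$ are the elements $q'$ of $b_1,\ldots,b_k$. For $q'\in b_i$ we set $t_{q'}=s_i$, and $\Gamma_{q'}$ is the context of the corresponding premise. We also set $w_{q,j}=s_{k+j}$.

A positive component other than $p$ is an element of a multiset of just one negative component, and by linearity the latter is $\nu_q$ for at most one $q$. So a component has at most one parent, and $p$ has none. Hence no component is reached twice. This justifies the bound on the depth and the freshness of $\vec x_q$ for $t_q$, and shows that the tree is finite.

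Add up \eqref{eq:node} over all nodes and cancel the $\Gamma_q$ with $q\ne p$:
\begin{equation}\label{eq:sum}
\rho\Theta+\sum_q\vec x_q:\rho\vec a_q+\sum_q\vec z_q:\vec c_q\;=\;\sum_q y_q:[\rho\nu_q]+\Delta .
\end{equation}
Here $\Delta$ is the sum of the contexts of the premises for the terms $w_{q,j}$. For $\rho_0$, both $\Delta$ and the $c_{q,j}$ are empty. The $\nu_q$ are pairwise distinct, since their tails are. As $y_q$ is free in $(t_q)\vec x_q$, the component $\nu_q$ is an entry of $\Theta$ or is introduced by $q$ or by an ancestor of $q$. Counting entries in \eqref{eq:sum} now shows that \emph{every} entry of $\Theta$, and every component introduced by a node, is some $\nu_q$. Thus
\begin{equation}\label{eq:all}
\Theta+\sum_q\vec x_q:\vec a_q\;=\;\sum_q y_q:[\nu_q].
\end{equation}

\noindent\emph{Step 2: the other tests.}
Keep the tree, the terms $t_q$ and their head normal forms, and repeat the construction of the contexts for another test $\rho$. Now a variable $z_{q,j}$ may receive an entry which is not the image of a component. But Step~1 shows that no head variable $y_q$ is of this kind. So the head entry at $q$ is still the image of a negative component, and \eqref{eq:sep} identifies it as $\rho\nu_q$, unless $\rho$ sends the tail of $q$ to an atom.

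Fix a node $q$, with tail $\gamma_r$; no other node has this tail. Suppose that $D$ has an atom, and let $\rho\gamma_r$ be one. The construction proceeds along the branch leading to $q$, where the equality $\rho\gamma_r=\vec c_q\to\omega$ forces $e=0$. This proves (iii) at $q$.

Next let $j\le e$ and $\alpha\in D$, and let $\rho$ put $[\alpha]$ in the $j$-th multiset of $g_r$. The construction proceeds through the whole tree, so \eqref{eq:sum} holds. We have $c_{q,j}=[\alpha]$, and all the other multisets $c_{q',j'}$ are empty. Hence $\Delta$ is the context of a single premise $(\Delta;\alpha)\in\sem{w_{q,j}}_D$. Subtracting the image of \eqref{eq:all} from \eqref{eq:sum} gives $\Delta=z_{q,j}:[\alpha]$. This proves (ii) at $q$.

\medskip\noindent\emph{Step 3: the premises.}
Let $\Theta_q$ be the sum of the $y_{q'}:[\nu_{q'}]$, over the nodes $q'$ of the subtree rooted at $q$ such that $\nu_{q'}$ is not introduced by a node of that subtree. Then $\Theta_p=\Theta$. Each component introduced by $q$ is $\nu_{q'}$ for exactly one $q'$, and this $q'$ lies in the subtree rooted at $q$. Therefore
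\begin{equation}\label{eq:prem}
\Theta_q+\vec x_q:\vec a_q\;=\;y_q:[\nu_q]+\sum_{q'\text{ child of }q}\Theta_{q'} .
\end{equation}
So the occurrences of indeterminates in $(\Theta_q;q)$ are those of the typings $(\Theta_{q'};q')$, together with two occurrences of the tail $\gamma$ of $q$. Hence linearity passes from the root to all nodes.

Finally, $(\Theta_q;q)$ is valid for $t_q$, by induction from the leaves. Given any valuation $\rho$, write $\rho\gamma=c_1\to\cdots\to c_e\to\omega$, which is possible because $e=0$ or $D$ has no atom. Type $w_{q,j}$ with the elements of $c_j$ using (ii), and conclude by \eqref{eq:prem}, (F4), (F1) and (F2). The proposition is the case of the root.
\end{proof}

Call a typing $(\Theta;p)$ \emph{connected} if the following graph is connected: its vertices are $p$ and the entries of $\Theta$, and two vertices are adjacent when they share an indeterminate.

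\begin{cor}\label{cor:structure}
Let $J$ be linear and valid for $t$.
\begin{enumerate}
\item Each indeterminate of $J$ occurs once positively and once negatively. Distinct premises of $J$ share no indeterminate, and $J$ is connected.
\item If $D$ has an atom, then $J\in\sem t_P$.
\end{enumerate}
\end{cor}

\begin{proof}
By induction on $|J|$, using Proposition~\ref{prop:inv}. Every indeterminate of a premise occurs twice in it, hence nowhere else. The typing $(\Theta+\vec x:\vec a;\gamma)$ is connected, because the premises are and the head entry contains $\gamma$ and every $q\in b_i$. Passing from it to $J$ only merges vertices. For (ii), we have $e=0$, so (F4) assembles the premises in $P$.
\end{proof}

\begin{lemma}\label{lem:cover}
Suppose that $w$ covers $z$. Then $w\equiv_D z$, and every typing valid for $w$ has the form $(z:[p];p)$. In particular $\sem w_P\subseteq\sem z_P$. If $w$ is $\beta\eta$-normal, then $w=z$.
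\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:inv} to $(z:[\gamma];\gamma)$. The principal head normal form of $w$ is $\lambda z_1\ldots z_e.(z)w_1\ldots w_e$, where $w_j$ covers $z_j$.

We show that $(\Gamma;\alpha)\in\sem w_D$ implies $\Gamma=z:[\alpha]$, by induction on the size of a derivation, for all $w$ and $z$ at once. By (F3) we may use the head normal form. In (F4), the premises for $w_j$ are of the form $(z_j:[\varphi];\varphi)$ by induction. Hence $c_j=f_j$ for all $j$, and $\Gamma=z:[\alpha]$. So $w\equiv_D z$, and the claim on valid typings follows by Lemma~\ref{lem:sep}. If $w$ is $\beta\eta$-normal, induction on $w$ gives $w_j=z_j$, whence $e=0$.
\end{proof}

\subsection{Stable typings}

In an extensional model, a valid typing can ignore the abstractions $\lambda z_1\ldots z_e$ of Proposition~\ref{prop:inv} even when no term with the same denotation avoids them. This happens when some $z_j$ is also used inside some $t_i$. We detect such uses by letting the typing grow.

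\begin{definition}\label{def:stable}
An \emph{enlargement} of a typing $J$ over $P$ is obtained in two stages. First, substitute $[]\to\cdots\to[]\to\gamma$ for each indeterminate $\gamma$, with some number $e_\gamma\ge0$ of arrows. Then add elements to any of the multisets, at any depth, including those of the context. Each occurrence of $\gamma$ in $J$ thereby becomes a pattern $c_1\to\cdots\to c_{e_\gamma}\to\gamma$.

The typing $J$ is \emph{stable} for $t$ if it is linear and valid for $t$ and if, in every enlargement that is linear and valid for $t$, the two occurrences of each indeterminate of $J$ have become the same pattern.
\end{definition}

Validity and stability depend only on $\sem t_D$. By (F1) and (F2), for fresh $x$, the typing $(\Theta;a\to p)$ is stable for $t$ exactly when $(\Theta+x:a;p)$ is stable for $(t)x$.

\begin{lemma}\label{lem:stable}
Every linear $J\in\sem t_P$ is stable for $t$.
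\end{lemma}

\begin{proof}
By induction on $|J|$. We may suppose $J=(\Theta;\gamma)$. As $\gamma$ is an atom of $P$, the principal head normal form of $t$ is some $(y)t_1\ldots t_k$. By (F4), $\Theta=y:[b_1\to\cdots\to b_k\to\gamma]+\sum_q\Theta_q$, with linear premises $(\Theta_q;q)\in\sem{t_i}_P$.

Let $J'=(\Theta';c_1\to\cdots\to c_e\to\gamma)$ be a linear valid enlargement. Apply Proposition~\ref{prop:inv} to $J'$ with fresh variables $z_1,\ldots,z_e$; the head normal form is $(y)t_1\ldots t_k\,z_1\ldots z_e$. The head entry is the only negative component with tail $\gamma$. So it is the enlargement
\[
b'_1\to\cdots\to b'_k\to c'_1\to\cdots\to c'_e\to\gamma
\]
of the head entry of $J$. By Lemma~\ref{lem:cover}, the premises for $z_j$ are the $(z_j:[q];q)$ with $q\in c'_j$. By (F1), no other premise declares $z_j$. Hence $c_j=c'_j$, as required for $\gamma$.

Any other indeterminate of $J$ has both occurrences in one premise $(\Theta_q;q)$, with $q\in b_i$. Let $q'\in b'_i$ be the enlargement of $q$. By Corollary~\ref{cor:structure}, $(\Theta_q;q)$ is connected and distinct premises of $J'$ share no indeterminate. So $\Theta'_{q'}$ contains the enlargement of every entry of $\Theta_q$. Thus $(\Theta'_{q'};q')$ is a linear enlargement of $(\Theta_q;q)$, valid for $t_i$, and the induction hypothesis applies.
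\end{proof}

\begin{lemma}\label{lem:inherit}
In Proposition~\ref{prop:inv}, suppose that $J$ is stable for $t$. Then, for each $i\le k$:
\begin{enumerate}
\item the premises $(\Theta_q;q)$ with $q\in b_i$ are stable for $t_i$;
\item no element of $\sem{t_i}_D$ declares one of $z_1,\ldots,z_e$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may suppose $J=(\Theta;\gamma)$. Consider, for each $i\le k$, a finite family of linear typings $(\Delta;q)$ valid for $t_i$. Assume that all these typings have pairwise disjoint sets of indeterminates, not containing $\gamma$. Let $b'_i$ collect the patterns $q$ of the $i$-th family, and write
\[
y:[b'_1\to\cdots\to b'_k\to\underbrace{[]\to\cdots\to[]}_{e}\to\gamma]+\sum\Delta\;=\;\Theta'+\vec z:\vec c ,
\]
where $\Theta'$ declares no $z_j$. Then $J'=(\Theta';\vec c\to\gamma)$ is linear, and it is valid for $t$ by (F4).

For (i), take the premises of $J$ and replace one of them by a linear valid enlargement, with its new indeterminates renamed apart. Since $\Theta$ declares no $z_j$, the resulting $J'$ is an enlargement of $J$. Stability of $J$ gives the equalities required for that premise.

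For (ii), suppose that an element of $\sem{t_i}_D$ declares $z_j$. By Lemma~\ref{lem:ground}, so does a linear element of $\sem{t_i}_P$. Rename it apart and add it to the premises of $J$. Again $J'$ is an enlargement of $J$. The negative occurrence of $\gamma$ has received only empty multisets, whereas $c_j\neq[]$. This contradicts stability.
\end{proof}

Write $t\trianglelefteq t'$ if $t\equiv_D t'$, $\sem t_P\subseteq\sem{t'}_P$ and $FV(t')\subseteq FV(t)$. By (F1), this is a preorder which contains $\beta$-reduction and is compatible with abstraction and application.

\begin{prop}\label{prop:realize}
Given finitely many typings stable for $t$, there is a term $t'$ with $t\trianglelefteq t'$ such that they all belong to $\sem{t'}_P$. If $t$ is $\beta\eta$-normal, one can take $t'=t$.
\end{prop}

\begin{proof}
By induction on the largest size of the typings. Moving along $\trianglelefteq$ preserves both stability and membership in $\sem{\cdot}_P$, so we can deal with the typings one after another. Let $J$ be one of them, and replace $t$ by its principal head normal form. If $t=\lambda x.t_0$ and $J=(\Theta;a\to p)$, apply the induction hypothesis to $t_0$ and $(\Theta+x:a;p)$. Otherwise, with the notation of Proposition~\ref{prop:inv}, there are two cases.
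\begin{itemize}
\item The term $t$ is not an abstraction. Then $t=(y)t_1\ldots t_l$, $e=0$, $k=l+n$ and $t_{l+i}=x_i$. By Lemma~\ref{lem:inherit}(i) and the induction hypothesis, for each $i\le l$ there is $t'_i$ with $t_i\trianglelefteq t'_i$ such that $\sem{t'_i}_P$ contains the premises for $t_i$. The premises for $x_i$ are in $\sem{x_i}_P$ by Lemma~\ref{lem:cover}. By (F4) and (F2), the term $t'=(y)t'_1\ldots t'_l$ is as required.

\item We have $n=0$ and $t=\lambda z_1\ldots z_e.(y)t_1\ldots t_k\,w_1\ldots w_e$ with $e\ge1$. Then $D$ is extensional. Let $t_i^\circ$ be $t_i$ with $\Omega$ substituted for every $z_j$, and let $t^\circ=(y)t_1^\circ\ldots t_k^\circ$. We have $t_i^\circ=_\beta(\lambda\vec z.t_i)\Omega\ldots\Omega$, and $\Omega$ has no typing. So, in any model, the typings of $t_i^\circ$ are those of $t_i$ that declare no $z_j$. By Lemma~\ref{lem:inherit}(ii) these are all the typings of $t_i$ in $D$, and hence also in $P$, as one sees by applying any valuation. With Lemma~\ref{lem:cover} this gives
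\[
t\;\trianglelefteq\;\lambda z_1\ldots z_e.(t^\circ)z_1\ldots z_e .
\]
By (F2), the typings of the right-hand term are the typings of $t^\circ$ of the form $(\Gamma;c_1\to\cdots\to c_e\to\omega)$. In $D$ every typing has this form. So $t\trianglelefteq t^\circ$, and the first case applies to $t^\circ$.
\end{itemize}
The second case cannot arise when $t$ is $\beta\eta$-normal. Indeed, we would have $w_j=z_j$ by Lemma~\ref{lem:cover}. A normal term has a typing that declares all its free variables, obtained by typing each argument once. So $z_e$ would be free in no $t_i$, by Lemma~\ref{lem:inherit}(ii), and $t$ would contain an $\eta$-redex. Hence a $\beta\eta$-normal term is never modified.
\end{proof}

For the denotation $X=\sem t_D$ of a closed term, let $\Val(X)$ be the set of linear patterns all of whose instances lie in $X$. Let $\St(X)\subseteq\Val(X)$ be the set of stable patterns. A valid enlargement of a pattern has an empty context, by (F1). Thus $p\in\Val(X)$ is stable exactly when every enlargement of $p$ in $\Val(X)$ treats the two occurrences of each indeterminate of $p$ alike.

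\begin{theorem}\label{thm:qual}
Let $t$ be closed and $X=\sem t_D$. Then $\St(X)$ is the set of linear patterns that belong to $\sem{t'}_P$ for some closed $t'\equiv_D t$. If $D$ has an atom, then $\St(X)=\Val(X)$, and this is the set of linear patterns in $\sem t_P$.
\end{theorem}

\begin{proof}
Combine Lemma~\ref{lem:stable}, Proposition~\ref{prop:realize} and Corollary~\ref{cor:structure}(ii).
\end{proof}

When there is an atom, a few explicit points of $X$ decide membership in $\St(X)$.

\begin{prop}\label{prop:finite}
Let $*$ be an atom of $D$ and $t$ a closed term. Let $p$ be a linear pattern with indeterminates $\gamma_1,\ldots,\gamma_N$, whose multisets have at most $M$ elements. Let $\rho_0$ send $\gamma_r$ to $[*,\ldots,*]\to *$, with $M+r$ copies of $*$ in the multiset. Let $\rho_r$ be $\rho_0$ modified by $\rho_r\gamma_r=*$. Then $p\in\St(\sem t_D)$ if and only if $\rho_0p,\ldots,\rho_Np\in\sem t_D$.
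\end{prop}

\begin{proof}
Necessity is clear. Conversely, run Step~1 of the proof of Proposition~\ref{prop:inv} with these valuations in parallel, abandoning $\rho_r$ below the node with tail $\gamma_r$. At that node $\rho_r$ is still available, and it forces $e=0$. For every other available valuation $\rho$, the head entry is then
\[
\rho\nu=f_1\to\cdots\to f_m\to\rho\gamma_r
\]
for some negative component $\nu=b_1\to\cdots\to b_k\to\gamma_{r'}$. Its $(m+1)$-th multiset has $M+r$ elements. But the first $k$ multisets of $\rho\nu$ have at most $M$ elements, and they are followed by at most one more, which has $M+r'$ elements. So $m=k$ and $r'=r$. The tree is therefore built as before, and $\rho_0$ yields \eqref{eq:all} and \eqref{eq:prem}. Since $e=0$ at all nodes, (F4) gives $p\in\sem t_P$, and Lemma~\ref{lem:stable} applies.
\end{proof}

\section{Quantitative results}\label{sec:quant}

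We now turn the description of $\St(X)$ into a measure of execution time (Theorem~\ref{thm:main}).

\subsection{Sizes of derivations and sizes of patterns}

Let $\Pex$ be the set of patterns in which no negative component $\vec a\to\gamma$ has an empty multiset $a_i$. For a closed term $t$, let $d_h^\eps(t)$ be the infimum of $|\Pi|_\eps$ over the derivations $\Pi$ of $\vdash t:p$ in $P$. Let $d_\beta^\eps(t)$ be the same infimum restricted to $p\in\Pex$.

\begin{theorem}[{de Carvalho \cite[\S6.2, \S6.3]{dC}}]\label{thm:dC}
For every closed term $t$, we have $l_h(t)=d_h^1(t)$ and $l_\beta(t)=d_\beta^1(t)$.
\end{theorem}

\begin{lemma}\label{lem:size}
Given finitely many typings $J\in\sem t_P$, there is a $\beta$-reduct of $t$ for which each of them has a derivation $\Pi$ with $|\Pi|_\eps\le|J|_\eps$.
\end{lemma}

\begin{proof}
By induction on the sum of the sizes, the empty family being trivial. Reduce $t$ to its principal head normal form $\lambda z_1\ldots z_e.(y)s_1\ldots s_m$ and decompose each $J$ by (F4). The pattern $\omega$ appears twice in $J$ outside the premises, with opposite polarities, so one copy of its tail is positive. Hence $|J|_\eps$ is at least $e+m+\eps$ plus the total size of the premises. Apply the induction hypothesis to each $s_i$, with the premises for $s_i$ coming from all the typings $J$, and reassemble by (F4).
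\end{proof}

\subsection{The least number of steps}

\begin{definition}
Let $X$ and $Y$ be denotations of closed terms in $D$. We set
\[
T_h^\eps(X,Y)=\inf\left\{|a\to p|_\eps+|a'|_\eps+1\;\middle/\;
\begin{array}{l}
a\to p\in\St(X),\ \ a'\in\Mf(\St(Y)),\\
\sigma a=\sigma a'\text{ for some substitution }\sigma
\end{array}\right\}.
\]
We define $T_\beta^\eps(X,Y)$ in the same way, requiring in addition that $\sigma p\in\Pex$. We write $T_h$ and $T_\beta$ when $\eps=1$.
\end{definition}

\begin{prop}\label{prop:deriv}
Let $v$ and $u$ be closed and let $\kappa\in\{h,\beta\}$. Then
\[
T_\kappa^\eps(\sem v_D,\sem u_D)=\min\{d_\kappa^\eps((v')u')\;/\;v',u'\text{ closed},\ v'\equiv_D v,\ u'\equiv_D u\}.
\]
If $D$ has an atom, or if $v$ and $u$ are $\beta\eta$-normal, the minimum is reached on $\beta$-reducts of $v$ and $u$.
\end{prop}

\begin{proof}
Let $v'\equiv_D v$ and $u'\equiv_D u$ be closed, and let $\Pi$ derive $\vdash(v')u':q$ in $P$. Its last rule has premises $\vdash v':[q_1,\ldots,q_n]\to q$ and $\vdash u':q_i$. Apply Lemma~\ref{lem:ground}, in the model $P$, to each of them, using disjoint sets of indeterminates. We obtain linear patterns $p_0\in\sem{v'}_P$ and $p_1,\ldots,p_n\in\sem{u'}_P$, and one substitution $\sigma$ sending them to the types of the premises, such that
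\[
|p_0|_\eps+\cdots+|p_n|_\eps+1\le|\Pi|_\eps .
\]
A closed head normal form is an abstraction, so $p_0$ is an arrow $a\to p$. With $a'=[p_1,\ldots,p_n]$ we have $\sigma a=\sigma a'$ and $\sigma p=q$. By Theorem~\ref{thm:qual}, $p_0\in\St(\sem v_D)$ and $a'\in\Mf(\St(\sem u_D))$. Hence $T_\kappa^\eps(\sem v_D,\sem u_D)\le d_\kappa^\eps((v')u')$.

Conversely, suppose that $T_\kappa^\eps(\sem v_D,\sem u_D)$ is finite, and let $a\to p$, $a'$ and $\sigma$ realize it. Proposition~\ref{prop:realize} gives closed terms $v''\equiv_D v$ and $u''\equiv_D u$ with $a\to p\in\sem{v''}_P$ and $a'\in\Mf(\sem{u''}_P)$. We can take $v''=v$ and $u''=u$ if these terms are $\beta\eta$-normal, and also, by Theorem~\ref{thm:qual}, if $D$ has an atom. Lemma~\ref{lem:size} gives reducts $v'$ of $v''$ and $u'$ of $u''$ for which each of these patterns has a derivation no larger than the pattern. Apply $\sigma$ to these derivations and join them by an application rule. The result derives $\vdash(v')u':\sigma p$ and has size at most $|a\to p|_\eps+|a'|_\eps+1$.
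\end{proof}

\begin{theorem}\label{thm:main}
Let $D$ be any relational graph model, let $v$ and $u$ be any closed $\lambda$-terms, and set $X=\sem v_D$ and $Y=\sem u_D$.
\begin{enumerate}
\item With $v'$ and $u'$ ranging over the closed terms that denote $X$ and $Y$,
\[
T_h(X,Y)=\min_{v',u'}\,l_h((v')u')\qquad\text{and}\qquad T_\beta(X,Y)=\min_{v',u'}\,l_\beta((v')u').
\]
\item If $D$ has an atom, both minima are reached on $\beta$-reducts of $v$ and $u$, and $\St$ can be replaced by $\Val$ in the definition of $T_h$ and $T_\beta$. In particular, if $v$ and $u$ are normal, then
\[
l_h((v)u)=T_h(X,Y)\qquad\text{and}\qquad l_\beta((v)u)=T_\beta(X,Y).
\]
\item If $D$ has no atom and $v$ and $u$ are normal, both minima are reached on their $\eta$-normal forms.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:deriv} with $\eps=1$, Theorem~\ref{thm:dC} and Theorem~\ref{thm:qual}. For (iii), note that $\eta$-conversion preserves denotations in an extensional model, by (F2), and that the $\eta$-normal form of a normal term is $\beta\eta$-normal.
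\end{proof}

\subsection{Counting $\beta$-steps}\label{sub:beta}

For a normalizable term $t$, let $n(t)$ be the length of its leftmost reduction, and let $\|t\|$ be the number of abstractions and applications in its normal form. It is proved in \cite{AGK}, and recalled in \cite{Acc}, that for closed $t$ one has $d_\beta^0(t)=2n(t)+\|t\|$ if $t$ is normalizable, and $d_\beta^0(t)=\infty$ otherwise. The derivations in question are called \emph{shrinking} there. So Proposition~\ref{prop:deriv} with $\eps=0$ extends Accattoli's form of the theorem to all terms and all models. When there is an atom, the number of steps can be separated from the size of the result.

\begin{cor}
Suppose that $D$ has an atom, that $v$ and $u$ are closed, and that $(v)u$ is normalizable. Set $X=\sem v_D$, $Y=\sem u_D$ and $Z=\{\alpha\;/\;a\to\alpha\in X\text{ for some }a\in\Mf(Y)\}$. Then, with $v'$ and $u'$ ranging over closed terms,
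\[
2\min_{v'=_\beta v,\ u'=_\beta u}n((v')u')\;=\;T_\beta^0(X,Y)-\min\{|p|_0\;/\;p\in\Val(Z)\cap\Pex\}.
\]
If $v$ and $u$ are normal, the left-hand side is $2n((v)u)$.
\end{cor}

\begin{proof}
Let $t$ be the normal form of $(v)u$, so that $Z=\sem t_D$ and $d_\beta^0(t)=\|t\|$. By Proposition~\ref{prop:deriv}, it suffices to show that the last minimum is $d_\beta^0(t)$. By Theorem~\ref{thm:qual}, it ranges over the linear patterns in $\sem t_P\cap\Pex$. It is at least $d_\beta^0(t)$ by Lemma~\ref{lem:size}. It is at most $d_\beta^0(t)$ by Lemma~\ref{lem:ground}, since $\sigma p\in\Pex$ implies $p\in\Pex$.
\end{proof}

\subsection{Examples}

We begin with the terms that defeat the formula of \cite{dC} when there are finitely many atoms.

\begin{ex}
Let $v=\lambda x.(x)I\ldots I$, with $n\ge1$ copies of $I$, and let $u=I$. In every model, the patterns
\[
\big[\,[[\gamma_1]\to\gamma_1]\to\cdots\to[[\gamma_n]\to\gamma_n]\to\delta\,\big]\to\delta
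\qquad\text{and}\qquad[\gamma_0]\to\gamma_0
\]
are stable for $v$ and $u$ respectively. They satisfy the unification condition, and they give $(3n+2)+2+1=3n+5=l_h((v)u)$.
\end{ex}

The next example shows that Theorem~\ref{thm:main}(ii) needs an atom.

\begin{ex}
Let $I'=\lambda x.\lambda y.(x)y$. For both machines, $(I)I$ takes $5$ steps and $(I')I$ takes $8$ steps. In an extensional model $I\equiv_D I'$. Hence \emph{the execution time of applications of closed normal terms is a function of their denotations in $D$ if and only if $D$ has an atom}.

Moreover, in any model, the pairs $(a\to\alpha,a)$ with $a\to\alpha\in\sem v_D$ and $a\in\Mf(\sem I_D)$ are the same for $v=I$ and for $v=I'$, because $\sem I_D$ consists of arrows. So these pairs alone never yield an exact formula.
\end{ex}

For terms without normal form, the least time depends on the model.

\begin{ex}
Let $W$ be a closed term with $W=_\beta\lambda x.\lambda y.(x)(W)y$, that is, Wadsworth's infinite $\eta$-expansion of $I$. The term $(W)I$ has no normal form, so $T_\beta(\sem W_D,\sem I_D)=\infty$ whenever $D$ has an atom. In the extensional model of \cite{BEM} one has $W\equiv_D I$ (see \cite{BMR}), and the value is $5$.
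\end{ex}

Finally, neither stability nor linearity can be omitted from Theorem~\ref{thm:qual}.

\begin{ex}
Let $D$ be extensional, $v=\lambda x.\lambda z.((x)z)z$ and $u=\lambda x.\lambda y.y$. The pattern $[[]\to\gamma]\to\gamma$ is valid for $v$. It is not stable, because of its valid enlargement $[[\delta]\to[]\to\gamma]\to[\delta]\to\gamma$. Together with $[]\to[\delta]\to\delta\in\St(\sem u_D)$, it would give the value $3+3+1=7$. But $v$ and $u$ are $\beta\eta$-normal and $l_h((v)u)=10$. By Theorem~\ref{thm:main}, no terms with these denotations run in fewer than $10$ steps.
\end{ex}

\begin{ex}\label{ex:linear}
Let $D$ have exactly one atom. Let $t=(f)s\,s\,s'$, where $s=(x)y$ and $s'=(x)\lambda z.(y)z$. Consider the typing with result $\delta$ and context
\[
f:[\,[\gamma]\to[\delta]\to[\delta]\to\delta\,],\qquad x:[\,[]\to\gamma,\ [\gamma]\to\delta,\ [\delta]\to\delta\,],\qquad y:[\gamma,\delta].
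\]
It is valid for $t$. If $\rho\gamma$ is an arrow, type $s'$ using $[\gamma]\to\delta$. If $\rho\delta$ is an arrow, use $[\delta]\to\delta$. Otherwise $\rho\gamma=\rho\delta$, and $[]\to\gamma$ can be used. Yet this typing is not in $\sem t_P$: there $s'$ must use one of the last two types of $x$, and $\lambda z.(y)z$ cannot receive an indeterminate as its type.
\end{ex}

\end{document}
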